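# An elementary proof of Li's compactness criterion for the Witten Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** W.-X. Li gave a maximal estimate and a compact-resolvent criterion for the Witten Laplacian, under a one-sided condition on the Hessian of the potential. His proof rests on the Helffer–Nourrigat theory of maximal hypoellipticity. We give a short, self-contained proof based on the Poincaré inequality in a ball. We also correct the statement. The coefficient of $\|u\|^2$ in the estimate cannot be independent of the parameter $\tau$, as originally stated, and we find its optimal growth as $\tau\to\infty$.

## 1. Introduction

For a real function $W$ on $\mathbb R^n$, put
$$d_Wu=\nabla u+u\nabla W=e^{-W}\nabla(e^Wu).$$
The Witten Laplacian $\Delta^{(0)}_{\tau V}=-\Delta+\tau^2|\nabla V|^2-\tau\Delta V$ is the self-adjoint operator associated with the closure of the form
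$$(\Delta^{(0)}_{\tau V}u,u)=\|d_{\tau V}u\|^2,\qquad u\in C_c^\infty(\mathbb R^n).$$
Here $\|\cdot\|$ is the $L^2$ norm.

For a symmetric matrix $H$ with eigenvalues $\lambda_j$, let $\operatorname{tr}^\pm H=\sum_j\max(\pm\lambda_j,0)$. Fix an integer $k\ge2$ and set
$$\tilde f_\tau=\sum_{1\le|\alpha|\le k}|\tau\,\partial^\alpha V|^{1/|\alpha|}.$$
Li's hypotheses [7, Assumption 1.1] are that, for some $A\geq1$ and $\delta_1,\delta_2\in(0,1)$:

- **(i)** $\operatorname{tr}^+\nabla^2V\le A\big(\operatorname{tr}^-\nabla^2V+|\nabla V|^2+\sum_{2\le|\alpha|\le k}|\partial^\alpha V|^{(2-\delta_1)/|\alpha|}+1\big)$;
- **(ii)** $|\partial^\alpha V|\le A(1+\tilde f_1)^{k+1-\delta_2}$ for $|\alpha|=k+1$;
- **(iii)** $\tilde f_1(x)\to\infty$ as $|x|\to\infty$.

### Previous results

Helffer and Nier [3] proved compactness criteria for polynomial and other special potentials, using the nilpotent group methods of Helffer and Nourrigat [4]. Li [7, Theorem 1.2] states that (i)–(iii) imply that $\Delta^{(0)}_{\tau V}$ has compact resolvent for every $\tau>0$. He also states that, for some $C,\tau_0>0$ and all $u\in C_c^\infty(\mathbb R^n)$,
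$$\|\tilde f_\tau u\|^2\le C\|d_{\tau V}u\|^2+C\|u\|^2\qquad(\tau\ge\tau_0),\tag{L1}$$
$$\|\tilde f_\tau u\|^2\le C_\tau\|d_{\tau V}u\|^2+C\|u\|^2\qquad(0<\tau<\tau_0).\tag{L2}$$
Statements and numbering from [7] refer to the arXiv text.

Li's proof is the only one I know. It quotes the Helffer–Nourrigat theorem for polynomial potentials, which is proved by an induction over families of limiting polynomials. It also uses a stability lemma for those families, a partition of unity for a slowly varying metric, a blow-up argument with weak limits, the Baker–Campbell–Hausdorff formula, and a separate argument for small $\tau$.

### A necessary correction

As printed, (L1) is false. Suppose that $e^{-\tau V}\in L^2$ and that $\|\tilde f_\tau u\|^2\le C'\|d_{\tau V}u\|^2+C''\|u\|^2$ on $C_c^\infty$. Take $u=\chi(x/R)e^{-\tau V}$, where $\chi$ is a cutoff equal to $1$ near $0$. Then $\|d_{\tau V}u\|=O(1/R)$, and letting $R\to\infty$ gives
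$$\|\tilde f_\tau e^{-\tau V}\|^2\le C''\|e^{-\tau V}\|^2.\tag{1}$$
The potential $V=|x|^2/2$ satisfies (i)–(iii) and has $\tilde f_\tau^2\ge\tau$. Hence $C''\ge\tau$.

So the coefficient of $\|u\|^2$ must be allowed to depend on $\tau$. With this one change, we prove the whole theorem.

**Theorem 1.** *Let $V\in C^{k+1}(\mathbb R^n;\mathbb R)$ satisfy (i) and (ii), and put*
$$\kappa=\frac{2(k-2+\delta_1)}{k\delta_1}\ge1.$$

*(a) For every $\tau_0>0$ there is $C$ such that, for all $\tau\ge\tau_0$ and $u\in C_c^\infty(\mathbb R^n)$,*
$$\|\tilde f_\tau u\|^2\le C\,(\Delta^{(0)}_{\tau V}u,u)+C\tau^\kappa\|u\|^2.\tag{2}$$

*(b) If (iii) also holds, then $\Delta^{(0)}_{\tau V}$ has compact resolvent for every $\tau>0$.*

*(c) If $\inf\tilde f_1>0$ and (i) holds without its last two terms, then (L1) holds as printed, even without the term $C\|u\|^2$.*

Since $\tau_0$ is arbitrary, (a) covers every $\tau>0$. The coefficient of the quadratic form is uniform for large $\tau$, as in (L1). The next proposition shows that the change is needed in both ranges of $\tau$, and that $\kappa$ is optimal.

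**Proposition 2.** *(a) For all $k,\delta_1,\delta_2$ there is a smooth $V$ on $\mathbb R^3$ satisfying (i)–(iii) for which $\tau^\kappa$ in (2) cannot be replaced by $o(\tau^\kappa)$ as $\tau\to\infty$.*

*(b) There is a smooth $V$ on $\mathbb R$ satisfying (i)–(iii) for which (L2) fails for every choice of $\tau_0$, $C$ and $C_\tau$.*

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. The correction, the exponent $\kappa$ and Proposition 2 also appear to be new.

The idea is as follows. On a ball of the right size, $e^{-2\tau V}$ has only a small fraction of its mass in the concentric ball of half the radius. By the Poincaré inequality, the same holds for $|u|^2$, up to an error controlled by $d_{\tau V}u$. Averaging over the centre of the ball gives (2).

No result of [3, 4, 7] is used. We need only the theorems of Arzelà–Ascoli, Rademacher and Rellich, and two textbook inequalities (see [1]):

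- the Poincaré inequality $\min_{c\in\mathbb C}\|w-c\|_{L^2(B)}\le C_P\|\nabla w\|_{L^2(B)}$ on the unit ball $B$;
- the area inequality $|\Phi(\Gamma)|\le\int_\Gamma|\det D\Phi|$, for $\Gamma\subset\mathbb R^n$ compact and $\Phi$ an $\mathbb R^n$-valued $C^1$ map defined near $\Gamma$.

Several ingredients have precedents. Li [7, Lemma 2.3] already reads the Hessian condition as an elliptic inequality. Lemma 3 below is a case of the local maximum principle [2, Theorem 9.20], and we prove it directly by the Alexandrov–Bakelman–Pucci method. Averaging local estimates over their centres is standard for subelliptic estimates; see [5, Chapter 27] and [8, Section 2]. Deriving Hardy inequalities from Poincaré inequalities and reverse doubling is familiar in geometric analysis [6, 9].

### Notation

Let $|\nabla^jW|$ be the Euclidean norm of the tensor of $j$-th derivatives of $W$, and put
$$F_W=\max_{1\le j\le k}|\nabla^jW|^{1/j}.$$
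Then $\tilde f_\tau$ and $F_{\tau V}$ are comparable, with constants depending only on $n$ and $k$. Also
$$t^{1/k}F_W\le F_{tW}\le tF_W\qquad(t\ge1).\tag{3}$$
We write $B=B(0,1)$, $B'=B(0,\frac12)$ and $\|\cdot\|_E=\|\cdot\|_{L^2(E)}$.

## 2. An estimate on the unit ball

The Hessian condition is used only to obtain the following mean value inequality.

**Lemma 3.** *Suppose $U\in C^2(\overline B)$ satisfies*
$$\operatorname{tr}^+\nabla^2U\le A\big(\operatorname{tr}^-\nabla^2U+|\nabla U|^2\big)+1.\tag{4}$$
*Then $\sup_{B'}e^{-2U}\le C_1\int_Be^{-2U}$, where $C_1=C_1(n,A)$.*

*Proof.* Let $\eta=1-|z|^2$, $\beta=-n\log\eta$ and $\Psi=U+\beta$. Then $|\nabla\beta|\le2n\eta^{-1}$ and $0\le\nabla^2\beta\le6n\eta^{-2}I$, and $\Psi\to+\infty$ at $\partial B$. After adding a constant to $U$, we may assume $\min\Psi=\Psi(z_0)=0$.

For $p\in B$, the function $\Psi(z)-p\cdot z$ attains its minimum at some $z\in B$. At that point $\nabla\Psi=p$, $\nabla^2\Psi\ge0$ and $\Psi(z)\le p\cdot(z-z_0)\le2$. Hence $\nabla\Psi(\Gamma)\supset B$, where $\Gamma$ is the compact set
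$$\Gamma=\{z\in B:\ \Psi\le2,\ |\nabla\Psi|\le1,\ \nabla^2\Psi\ge0\}.$$

On $\Gamma$ we have $|\nabla U|\le C\eta^{-1}$. We also have $\nabla^2U\ge-\nabla^2\beta$, so $\operatorname{tr}^-\nabla^2U\le C\eta^{-2}$. Now (4) gives $\Delta\Psi\le C\eta^{-2}$. Therefore, on $\Gamma$,
$$0\le\det\nabla^2\Psi\le(\Delta\Psi)^n\le C\eta^{-2n}=Ce^{2\Psi-2U}\le Ce^4e^{-2U}.$$
The area inequality yields $|B|\le Ce^4\int_Be^{-2U}$. On the other hand, $\Psi\ge0$ gives $e^{-2U}\le\eta^{-2n}\le(4/3)^{2n}$ on $B'$. ∎

Let $\mathcal K$ be the set of real functions $\psi\in C^{k+1}(\overline B)$ such that
$$\tfrac13\le F_\psi\le1\quad\text{and}\quad|\nabla^{k+1}\psi|\le1\qquad\text{on }\overline B.$$

**Lemma 4.** *For every $\gamma>0$ there is $M=M(n,k,\gamma)\ge1$ such that*
$$\int_{B'}e^{-2M\psi}\le\gamma\,\sup_{B'}e^{-2M\psi}\qquad\text{for all }\psi\in\mathcal K.$$

*Proof.* Otherwise, for each integer $m\ge1$ there is $\psi_m\in\mathcal K$ with $\inf_{B'}\psi_m=0$ and $\int_{B'}e^{-2m\psi_m}>\gamma$. By Arzelà–Ascoli, a subsequence converges in $C^k(\overline B)$ to a function $\psi$. On $B'$ we have $\psi\ge0$ and $F_\psi\ge\frac13$.

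At each zero of $\psi$ in $B'$, consider a nonvanishing derivative of lowest order. It shows that the zero lies in one of the sets
$$\{\partial^\alpha\psi=0,\ \nabla\partial^\alpha\psi\ne0\},\qquad|\alpha|\le k-1.$$
These sets are $C^1$ hypersurfaces, so $\psi>0$ almost everywhere in $B'$. By dominated convergence, $\int_{B'}e^{-2m\psi_m}\to0$ along the subsequence. This is a contradiction. ∎

**Lemma 5.** *For every $\theta>0$ there are $M\ge1$ and $C_2$, depending only on $n,k,A,\theta$, with the following property. If $U/M\in\mathcal K$ and $U$ satisfies (4), then*
$$\|v\|_{B'}^2\le\theta\|v\|_B^2+C_2\|d_Uv\|_B^2\qquad\text{for all }v\in C^1(\overline B).$$

*Proof.* Take $M$ from Lemma 4 with $\gamma=\theta/(2C_1)$. Lemmas 3 and 4 give
$$\|e^{-U}\|_{B'}^2\le\tfrac\theta2\|e^{-U}\|_B^2.$$
Let $v_0$ be the orthogonal projection of $v$ onto $\mathbb Ce^{-U}$ in $L^2(B)$. Then
$$\|v_0\|_{B'}^2\le\tfrac\theta2\|v_0\|_B^2\le\tfrac\theta2\|v\|_B^2.$$
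We may assume $U(0)=0$, so that $|U|\le M$. The Poincaré inequality gives
$$\|v-v_0\|_B=\min_c\|e^{-U}(e^Uv-c)\|_B\le C_Pe^M\|\nabla(e^Uv)\|_B\le C_Pe^{2M}\|d_Uv\|_B.$$
The lemma follows from $\|v\|_{B'}^2\le2\|v_0\|_{B'}^2+2\|v-v_0\|_B^2$. ∎

## 3. From the ball to $\mathbb R^n$

The following estimate contains no parameter $\tau$. All of Theorem 1 will follow from it.

**Proposition 6.** *There are $\varepsilon,C>0$, depending only on $n,k,A$, with the following property. Let $W\in C^{k+1}(\mathbb R^n;\mathbb R)$ and $\mu>0$. Suppose that, at every point where $F_W>\mu$,*
$$\operatorname{tr}^+\nabla^2W\le A\big(\operatorname{tr}^-\nabla^2W+|\nabla W|^2\big)+\varepsilon F_W^2,\qquad|\nabla^{k+1}W|\le\varepsilon F_W^{k+1}.\tag{5}$$
*Then, for all $u\in C_c^\infty(\mathbb R^n)$,*
$$\|F_Wu\|^2\le C\big(\|d_Wu\|^2+\mu^2\|u\|^2\big).$$

*Proof.* Take $M$ and $C_2$ from Lemma 5 with $\theta=18^{-n-1}$. Set
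$$\varepsilon=M^{-k},\qquad\phi=W/M,\qquad g=\max(\mu,F_\phi),\qquad r=\frac1{2g}.$$
By (3), $F_\phi\le F_W\le Mg$. So (5) holds wherever $g>\mu$. Since $k\geq2$, we obtain
$$\varepsilon F_W^2\le g^2\quad\text{and}\quad|\nabla^j\phi|\le g^j\ \ (1\le j\le k+1)\qquad\text{on }\{g>\mu\}.\tag{6}$$

*Step 1: $r$ is $\frac12$-Lipschitz.* The function $g=\max_{1\le j\le k}\max(\mu^j,|\nabla^j\phi|)^{1/j}$ is locally Lipschitz. It therefore suffices to show $|\nabla g|\le g^2$ at each point $x$ where $g$ is differentiable.

If $g(x)=\mu$, then $x$ is a minimum of $g$ and $\nabla g(x)=0$. Otherwise $g(x)=h(x)$, where $h=|\nabla^j\phi|^{1/j}$ for some $j\le k$. The function $h$ is $C^1$ near $x$, and $h\le g$. So at $x$, by (6),
$$|\nabla g|=|\nabla h|\le g^{1-j}|\nabla^{j+1}\phi|\le g^2.$$

*Step 2: a local estimate.* Let $B_x=B(x,r(x))$ and $B_x'=B(x,r(x)/2)$. By Step 1,
$$\tfrac23r(y)\le r(x)\le2r(y),\quad\text{that is,}\quad\tfrac13\le r(x)g(y)\le1\qquad(y\in\overline{B_x}).\tag{7}$$
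We claim that, for every $x$,
$$r(x)^{-2}\|u\|_{B_x'}^2\le\theta\,r(x)^{-2}\|u\|_{B_x}^2+C_2\|d_Wu\|_{B_x}^2+9\mu^2\|u\|_{B_x}^2.\tag{8}$$
If $r(x)\ge1/(3\mu)$, the last term alone suffices.

Otherwise (7) shows that $g>\mu$ on $\overline{B_x}$, so $g=F_\phi$ there. Put $U(z)=W(x+r(x)z)$. Then
$$F_{U/M}(z)=r(x)\,g(x+r(x)z)\in[\tfrac13,1]\qquad(z\in\overline B).$$
By (5), (6) and (7), we have $|\nabla^{k+1}(U/M)|\le1$, and $U$ satisfies (4). Lemma 5, applied to $v(z)=u(x+r(x)z)$, gives (8).

*Step 3: averaging over $x$.* Fix $y$. If $y\in B_x$, then $|x-y|<2r(y)$ by (7). If $|x-y|<r(y)/3$, then $r(x)\ge\frac56r(y)$, so $y\in B_x'$. Using (7) again, we get for $s\in\{0,2\}$
$$a_n\,r(y)^{-s}\le\int_{\{x:\,y\in B_x'\}}\frac{dx}{r(x)^{n+s}}\le\int_{\{x:\,y\in B_x\}}\frac{dx}{r(x)^{n+s}}\le b_n\,r(y)^{-s},$$
where $a_n=|B|\,3^{-n}2^{-n-2}$ and $b_n=|B|\,2^n(3/2)^{n+2}$.

Multiply (8) by $r(x)^{-n}$ and integrate over $x\in\mathbb R^n$. Tonelli's theorem gives
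$$a_n\|u/r\|^2\le\theta b_n\|u/r\|^2+b_n\big(C_2\|d_Wu\|^2+9\mu^2\|u\|^2\big).$$
Here $\theta b_n=a_n/2$ and $\|u/r\|<\infty$, so the first term on the right can be absorbed. Since $F_W\le Mg=M/(2r)$, the proposition follows. ∎

## 4. Proof of Theorem 1

**(a)** The potential $\tau_0V$ satisfies (i) and (ii) with a different constant $A$. So we may assume $\tau_0=1$.

Let $\tau\ge1$ and $W=\tau V$. Then $\tau|\nabla V|^2\le|\nabla W|^2$, and $F_V\le\tau^{-1/k}F_W$ by (3). Note that
$$1-\frac{2-\delta_1}k=\frac{\kappa\delta_1}2,\qquad1-\frac{k+1-\delta_2}k<0.$$
Multiplying (i) and (ii) by $\tau$ therefore gives, with $K$ independent of $\tau$,
$$\operatorname{tr}^+\nabla^2W\le A\big(\operatorname{tr}^-\nabla^2W+|\nabla W|^2\big)+K\big(\tau^{\kappa\delta_1/2}F_W^{2-\delta_1}+\tau\big),$$
$$|\nabla^{k+1}W|\le K\big(F_W^{k+1-\delta_2}+\tau\big).$$

Take $\mu=L\tau^{\kappa/2}$ with $L\ge1$. Where $F_W>\mu$, we have $F_W\ge L$ and $\tau\le\tau^\kappa\le L^{-2}F_W^2$. At such points the two terms containing $K$ are at most
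$$K(L^{-\delta_1}+L^{-2})F_W^2\qquad\text{and}\qquad K(L^{-\delta_2}+L^{-2})F_W^{k+1},$$
respectively. Hence (5) holds for a large $L$ independent of $\tau$. Proposition 6 gives (2).

**(b)** Fix $\tau>0$, and consider the functions $u\in C_c^\infty$ with $\|d_{\tau V}u\|^2+\|u\|^2\le1$. By (a), $\|\tilde f_\tau u\|$ is bounded on this set. So is $\|\nabla u\|\le\|d_{\tau V}u\|+\|\tilde f_\tau u\|$.

By (iii), $\tilde f_\tau(x)\to\infty$ as $|x|\to\infty$. Thus $\int_{|x|>R}|u|^2\to0$ uniformly on the set as $R\to\infty$. By Rellich's theorem the set is precompact in $L^2$. So the form domain embeds compactly in $L^2$, which means that the resolvent is compact.

**(c)** Since $\inf F_V>0$, (ii) gives $|\nabla^{k+1}V|\le KF_V^{k+1}$. For $W=\tau V$ with $\tau\ge1$, it follows that $|\nabla^{k+1}W|\le K\tau^{-1/k}F_W^{k+1}$. The first inequality in (5) holds for all $\tau\ge1$ by hypothesis. So for large $\tau$, (5) holds everywhere. Apply Proposition 6 and let $\mu\to0$. ∎

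## 5. Proof of Proposition 2

This section concerns sharpness only. It is not used in the proof of Theorem 1.

**(a)** If $k=2$, then $\kappa=1$, and $V=|x|^2/2$ works by (1).

Let $k\ge3$ and $b=(2-\delta_1)/k<1$. For $(t,z)\in\mathbb R\times\mathbb C$, put
$$V(t,z)=t\operatorname{Re}z^k+\langle t\rangle^b\chi(z),\qquad\langle t\rangle=(1+t^2)^{1/2},$$
where $\chi\in C_c^\infty(\mathbb C;\mathbb R)$ equals $|z|^2$ near $0$.

The first term is a harmonic polynomial of degree $k+1$. Its $k$-th derivatives include $k!\,t$, $k!\operatorname{Re}z$ and $-k!\operatorname{Im}z$. Each derivative of the second term is $O(\langle t\rangle^b)$. Hence
$$1+|\nabla^kV|\ge c(1+|t|+|z|),\qquad|\Delta V|+|\nabla^{k+1}V|\le C\langle t\rangle^b\le C'(1+|\nabla^kV|^b).$$
Since $\operatorname{tr}^+\nabla^2V=\operatorname{tr}^-\nabla^2V+\Delta V$, conditions (i)–(iii) hold.

Suppose (2) holds with $o(\tau^\kappa)$ in place of $\tau^\kappa$. For $R\to\infty$, put
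$$\ell=R^{-(1-b)/(k-2)},\qquad\sigma=R\ell^k=R^b\ell^2=R^{-\delta_1/(k-2)}.$$
Then $\ell,\sigma\to0$ and $\sigma^\kappa=\ell^2$. Moreover,
$$\sigma^{-1}V(R+\ell s,\ell\zeta)\longrightarrow P(s,\zeta):=\operatorname{Re}\zeta^k+|\zeta|^2$$
locally uniformly, together with all derivatives.

Fix $T>0$ and $v\in C_c^\infty(\mathbb R^3)$. Apply the supposed estimate with $\tau=T/\sigma$ to the function $u$ defined by $u(R+\ell s,\ell\zeta)=v(s,\zeta)$. After rescaling, the coefficient of $\|v\|^2$ is $\ell^2\,o(\tau^\kappa)=o(1)$. In the limit,
$$\|F_{TP}\,v\|^2\le C\|d_{TP}v\|^2,$$
with $C$ independent of $T$ and $v$. Since $\Delta P=4$, the left side is at least $T\|v\|^2$.

Now take $v=\chi_1(s)\chi_2(\zeta)e^{-TP}$. Here $\chi_1,\chi_2$ are cutoffs equal to $1$ near $0$, and $\chi_2$ is supported where $P\ge|\zeta|^2/2$. As $T\to\infty$, we have $\|v\|^2\ge c/T$ and
$$\|d_{TP}v\|^2=\|e^{-TP}\nabla(\chi_1\chi_2)\|^2\le C\|v\|^2+Ce^{-cT}=O(\|v\|^2).$$
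This is a contradiction.

**(b)** For $s\ge e$, let
$$G(s)=s^{3/2+\sin\log\log s}.$$
Then $s^{1/2}\le G(s)\le s^{5/2}$, and each bound is attained at arbitrarily large $s$. As a function of $t=\log s$, $\log G$ has derivative $\frac32+\sin\log t+\cos\log t\in(0,3)$ and bounded second derivative. So $G$ is increasing, $G'\le3G/s$ and $|G''|\le CG/s^2$.

Whenever $G(s)=s^{1/2}$, we have $\int_{s/2}^s1/G\ge s^{1/2}/2$. Hence $\int_e^\infty1/G=\infty$. The solution of
$$V'=G(V),\qquad V(1)=e$$
therefore exists on $[1,\infty)$, and it tends to $\infty$. Extend it to a smooth, even, nonnegative function on $\mathbb R$. For $x\ge1$,
$$V'\ge V^{1/2}\to\infty,\qquad|V''|\le C(V')^2,\qquad|V'''|\le C(V')^3V^{-2}\le C(V')^{11/5}.$$
Thus (i)–(iii) hold with $k=2$, $\delta_2=4/5$ and any $\delta_1$.

For $0<\tau\le1/e$, the substitution $s=V(x)$ gives
$$\|e^{-\tau V}\|^2\le2+2\int_e^\infty s^{-1/2}e^{-2\tau s}\,ds\le C\tau^{-1/2},$$
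$$\|\tilde f_\tau e^{-\tau V}\|^2\ge\tau^2\int_{1/\tau}^\infty G(s)e^{-2\tau s}\,ds\ge c\,\tau\,G(1/\tau).$$
Let $\tau\to0$ along a sequence with $G(1/\tau)=\tau^{-5/2}$. By (1), the coefficient of $\|u\|^2$ in (L2) must be at least $c'/\tau$ for some $c'>0$, whatever $C_\tau$ is. ∎
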